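\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}{\mathrm{Cat}}
\newcommand{\pl}{\mathrm{PL}}
\newcommand{\tp}{\mathrm{TOP}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the classification of $1$-connected manifolds with the cohomology ring of $\CP^n\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the closed $1$-connected manifolds with the integral cohomology ring of $\CP^2\times S^3$, spin or not, up to homotopy equivalence, homeomorphism, PL-homeomorphism and diffeomorphism. For all $n\geq2$, we prove that a closed $1$-connected manifold with the cohomology ring of $\CP^n\times S^3$ is the total space of a sphere block bundle over $\CP^n$, and that this fails if $S^3$ is replaced by any other simply connected sphere. We also decide which Poincar\'e complexes with this ring are homotopy equivalent to manifolds, confirming a conjecture of X.~Wang.
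\end{abstract}

\section{Introduction}

The cohomology ring of a manifold rarely forces it to be a bundle. This paper studies a family of rings for which it does.

\begin{prob}
For $n\geq 2$, describe all closed $1$-connected manifolds $M$ with
\begin{equation}\label{eq:ring}
H^*(M)\cong H^*(\CP^n\times S^3)=\Z[x,y]/(x^{n+1},y^2),\quad |x|=2,\ |y|=3.
\end{equation}
\end{prob}

For $n=2$, define an integer $p(M)$ by $p_1(M)=p(M)x^2$. For each $p\equiv0,3\bmod 4$ there is exactly one linear $S^3$-bundle over $\CP^2$ with zero Euler class whose total space $M_p$ has $p(M_p)=p$. The manifold $M_p$ is spin if and only if $p$ is even, and $M_3=\CP^2\times S^3$.

Wang \cite[Theorem 1.1]{Wang} treated the smooth spin case with $n=2$. Such a manifold is diffeomorphic to $M_p\#\Sigma$ for some homotopy sphere $\Sigma$; its homeomorphism and PL types are given by $p$, and its homotopy type by $p\bmod24$. This leaves open the nonspin case and the question of when two manifolds $M_p\#\Sigma$ are diffeomorphic. For $p=3$ they are known to be all diffeomorphic (see \cite[Remark 13.2]{BKS15} and the introduction of \cite{BKS24}). Kreck \cite{Kre18} gave a general bordism criterion for two $1$-connected $7$-manifolds with torsion-free $H_2$ to be diffeomorphic. Bundles over $\CP^2$ with nonzero Euler class are treated in \cite{EZ14,Liu25}.

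Our first theorem solves the problem completely for $n=2$. Let $\Sigma_r$ be the homotopy $7$-sphere bounding a parallelizable manifold of signature $8r$, and put
\[
d(p)=\gcd(p,7)\cdot
\begin{cases}
1,&\text{if } p\equiv3\bmod4,\\
2,&\text{if } p\equiv8,12\bmod16,\\
4,&\text{if } p\equiv0,4\bmod16.
\end{cases}
\]

\begin{thm}\label{thm:seven}
Consider closed $1$-connected $7$-manifolds $M$, spin or not, with the integral cohomology ring of $\CP^2\times S^3$.
\begin{enumerate}
\item Topological manifolds are classified up to homeomorphism by $p(M)$ and the Kirby--Siebenmann class $\ks(M)\in\Z_2$. The pairs $(p,\ks)$ that occur are exactly those with $p\equiv0,3\bmod4$. There are twelve homotopy types, distinguished by $p(M)\bmod24$.
\item A PL manifold $M$ is PL-homeomorphic to $M_{p(M)}$.
\item An oriented smooth manifold $M$ is orientation preserving diffeomorphic to $M_p\#\Sigma_r$ for exactly one pair $(p,r)$ with $0\leq r<d(p)$. Without orientations, $M_p\#\Sigma_r\cong M_p\#\Sigma_s$ if and only if $r\equiv\pm s\bmod d(p)$.
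\end{enumerate}
\end{thm}

Thus the homotopy sphere in Wang's theorem is needed for every even $p$, whereas a nonspin $M_p$ with $7\nmid p$ has only one smooth structure up to diffeomorphism.

The bundle description extends to all $n$, provided that we use block bundles; vector bundles do not suffice (Remark \ref{rmk:linear}). Let $\cat$ be $\pl$ or $\tp$. A \emph{polarized manifold} is a closed $1$-connected $\cat$-manifold satisfying \eqref{eq:ring}, together with a choice of $x$ and $y$. Isomorphisms are $\cat$-homeomorphisms preserving $x$ and $y$. Let $\mathcal B_n$ be the set of isomorphism classes of oriented $\cat$-block bundles $\xi$ over $\CP^n$ with fiber $S^3$ and zero Euler class. The total space $S(\xi)$ is polarized, and we write $\pi$ for its projection.

\begin{thm}\label{thm:all}
Let $n\geq2$.
\begin{enumerate}
\item Every polarized manifold $M$ is isomorphic to $S(\xi)$ for some $\xi\in\mathcal B_n$. More precisely, $M$ admits a map $f:M\to\CP^n$ with $f^*x=x$, and $\xi\mapsto(S(\xi),[\pi])$ is a bijection from $\mathcal B_n$ to the isomorphism classes of pairs $(M,[f])$.
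\item If $\xi\in\mathcal B_n$ splits off a trivial line bundle and $\xi'\in\mathcal B_n$ is arbitrary, then $S(\xi)\cong S(\xi')$ as polarized manifolds if and only if $\xi=\xi'$.
\item For $n=8$, statement 2 is false without the hypothesis on $\xi$.
\end{enumerate}
\end{thm}

The main step is the following result. Wang introduced certain $7$-dimensional Poincar\'e complexes $X_{0,l,1}$, recalled in Section \ref{sec:homotopy}, and conjectured that none is homotopy equivalent to a topological manifold \cite[Remark 4.9]{Wang}.

\begin{thm}\label{thm:poincare}
For a $1$-connected finite complex $X$ satisfying \eqref{eq:ring} with $n\geq2$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is homotopy equivalent to a closed PL manifold;
\item $X$ is homotopy equivalent to a closed topological manifold;
\item over the $3$-skeleton, the Spivak fibration of $X$ comes from a vector bundle;
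\item $X$ is homotopy equivalent to the total space of an $S^3$-fibration over $\CP^n$.
\end{enumerate}
The complexes $X_{0,l,1}$ do not satisfy these conditions.
\end{thm}

Finally, $S^3$ is the only simply connected sphere for which the bundle theorem holds.

\begin{thm}\label{thm:sharp}
Let $n,k\geq2$ and $k\neq3$. There is a closed $1$-connected PL manifold with the integral cohomology ring of $\CP^n\times S^k$ which is not homeomorphic to the total space of any $S^k$-block bundle over $\CP^n$. For odd $k$, it can be chosen not to be homotopy equivalent to the total space of any $S^k$-fibration over $\CP^n$.
\end{thm}

For other spheres, bundle descriptions are given in \cite{Shen25} for smooth manifolds with $(n,k)=(3,7)$, and in \cite{SS26} for linear circle quotients of $S^{2n+1}\times S^{2n+1}$. We do not discuss whether the examples of Theorem \ref{thm:sharp} can be smoothed. For $n\geq3$ we also do not classify smooth structures, or decide in general which nonsplit bundles have the same total space.

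Section \ref{sec:prelim} collects the tools, and Section \ref{sec:examples} studies the manifolds $S(\xi)$. Theorems \ref{thm:all} and \ref{thm:poincare} are proved in Section \ref{sec:proof}, Theorem \ref{thm:seven} in Section \ref{sec:seven}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maps into $\CP^n$}\label{sec:maps}

Let $Y$ be a $1$-connected finite complex with a class $x\in H^2(Y)$. Write $L$ for the complex line bundle with $c_1(L)=x$, and put $V=(n+1)L$. Let $[Y,\CP^n]_x$ be the set of homotopy classes of maps $f$ with $f^*x=x$. Homogeneous coordinates identify it with the set of homotopy classes of sections of the $S^{2n+1}$-bundle $S(V)$. In particular it is a single point if $\dim Y\leq2n$. We write $\rho:S^{2n+1}\to\CP^n$ for the Hopf map.

Let $Y^{-V}$ be the Thom spectrum and let $\omega^*$ denote stable cohomotopy. We use the Euler class $\gamma(V)\in\omega^0(Y^{-V})$ and the difference class $\delta(f,f')\in\omega^{-1}(Y^{-V})$ of $f,f'\in[Y,\CP^n]_x$. They have the following properties \cite[Part II, \S4]{CJ98}.
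\begin{itemize}
\item If $S(V)$ has a section, then $\gamma(V)=0$. The converse holds if $\dim Y\leq4n+1$.
\item The class $\delta$ is natural in $Y$, and $\delta(f,f'')=\delta(f,f')+\delta(f',f'')$.
\item Let $q$ be the collapse of $Y^{-V}$ onto a top cell. If a section is given off this cell, with obstruction $\theta\in\pi_*(S^{2n+1})$ to extending it, then $\gamma(V)=\pm q^*\theta$. If $f'$ is obtained by altering the section $f$ on this cell by $\theta$, then $\delta(f,f')=\pm q^*\theta$.
\end{itemize}

Suppose that $Y$ is a Poincar\'e complex, with Spivak fibration $\nu$ of virtual rank $-\dim Y$. Then $Y^{-V}$ is $S$-dual to $Y^{\nu+V}$ \cite{Wal67}. The collapse $q$ is dual to the inclusion of the bottom cell, and $\gamma(V)$ is dual to the composite
\begin{equation}\label{eq:dual}
S^0\longrightarrow Y^\nu\longrightarrow Y^{\nu+V}
\end{equation}
of the Spivak reduction and the zero section.

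We shall alter maps along submanifolds as follows.

\begin{lem}\label{lem:alter}
Let $n\geq2$, let $Y$ be a closed $1$-connected smooth manifold with $w_2(Y)\equiv(n+1)x$, and let $f\in[Y,\CP^n]_x$. Let $Z\subset Y$ be a point or an embedded $2$-sphere, of codimension $2n+1+m$ with $m\geq0$. Let $Y'\subset Y$ be a closed $1$-connected submanifold of dimension $2n+1+m$. For every $\theta\in\pi_{m+3}(S^3)$ there is $f'\in[Y,\CP^n]_x$ such that $f'|Y'$ is obtained by altering $f|Y'$ on the top cell by $\pm(Z\cdot Y')\Sigma^{2n-2}\theta$.
\end{lem}

\begin{proof}
Make $Z$ transverse to $Y'$, and choose a tubular neighborhood $U$ of $Z$ meeting $Y'$ in fibers. The section $f$ splits $V=\R\oplus V_0$ and identifies $S(V)$ with the fiberwise one-point compactification $S^{V_0}$, with $f$ at infinity. The normal bundle $\nu_Z$ and $V_0|Z$ have the same $w_2$. Hence
\[
\nu_Z\cong\mu\oplus\R^{m+3},\qquad V_0|Z\cong\mu\oplus\R^3
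\]
for an oriented bundle $\mu$ of rank $2n-2\geq2$. The fiberwise based map $\id\wedge\theta:S^{\nu_Z}\to S^{V_0|Z}$ defines a section over $U$ which equals $f$ on $\partial U$. Extend it by $f$. Each point of $Z\cap Y'$ contributes $\Sigma^{2n-2}\theta$ with its intersection sign.
\end{proof}

\subsection{Homotopy groups of spheres}\label{sec:stems}

We use the following facts from \cite{Tod62} and \cite{Ada66}.
\begin{enumerate}[(1)]
\item $\pi_1^s=\Z_2\{\eta\}$ and $\pi_2^s=\Z_2\{\eta^2\}$.
\item For every $i\geq1$ there is a stably nontrivial element $\alpha_i\in\pi_{4i+2}(S^3)$ of order $3$.
\item For $0<i\leq10$, the $3$-component of $\pi_i^s$ vanishes unless $i=3,7,10$, where it is $\Z_3$, generated by $\alpha_1,\alpha_2,\beta_1$ respectively. Stably, $\alpha_1\alpha_2=0$, $\langle\alpha_1,\alpha_1,\alpha_1\rangle=\pm\beta_1$ and $\alpha_1\beta_1\neq0$.
\item The groups $\pi_{11}(S^7)$, $\pi_{13}(S^7)$ and $\pi_{15}(S^7)$ are annihilated by $2$. The $3$-component of $\pi_{17}(S^7)$ consists of suspensions.
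\end{enumerate}
We write $a_3$ for the clutching function of the principal $S^3$-bundle $Sp(2)\to S^7$. It generates $\pi_6(S^3)\cong\Z_{12}$.

\subsection{Surgery theory}

Let $M$ be a closed $1$-connected $\cat$-manifold of dimension at least $5$. The normal invariant
\[
\mathfrak n:\mathscr S^{\cat}(M)\to[M,G/\cat]
\]
is injective, and it is bijective if $\dim M$ is odd \cite{Wal99,KS77}. We give the target the Whitney sum group structure. For self-equivalences of $M$ we then have $\mathfrak n(gh)=\mathfrak n(g)+(g^{-1})^*\mathfrak n(h)$ \cite{MTW80}.

For $i>0$, the group $\pi_i(G/\cat)$ is $\Z,0,\Z_2,0$ for $i\equiv0,1,2,3\bmod4$. Moreover $\tp/\pl\simeq K(\Z_2,3)$, the map $G/\cat\to B\cat$ is a rational equivalence, and the $2$-localization of $G/\tp$ is a product of Eilenberg--MacLane spaces \cite{MM79}.

\begin{lem}\label{lem:detect}
Let $Y$ be a finite complex with only even-dimensional cells. Then $[Y,G/\cat]$ is finitely generated and has no odd torsion. An element of it is determined by the maps it induces on cohomology with coefficients in $\Z_{(2)}$ and $\Z_2$.
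\end{lem}

\begin{proof}
Since $H^3(Y;\Z_2)=0$, the group $[Y,G/\pl]$ injects into $[Y,G/\tp]$. For parity reasons the latter has a filtration with quotients $H^{2i}(Y;\pi_{2i}(G/\tp))$. It therefore has no odd torsion and injects into its $2$-localization $[Y,(G/\tp)_{(2)}]$, which is a product of cohomology groups.
\end{proof}

\subsection{Block bundles}\label{sec:block}

A block bundle $\xi$ of rank $q$ means one with fiber $S^{q-1}$. Over a closed PL manifold $B$, its total space $S(\xi)$ is a closed $\cat$-manifold bounding the associated disk block bundle $D(\xi)\simeq B$. The stable tangent bundles of $S(\xi)$ and $D(\xi)$ are pulled back from $TB\oplus\xi$.

The stability theorem says that $G_q/\widetilde{\cat}_q\to G/\cat$ is a homotopy equivalence for $q\geq3$ (\cite{RS68} for $\pl$, \cite{RS70} for $\tp$). It has two standard consequences for $q\geq3$.
\begin{enumerate}
\item[(B1)] If $B$ has only even-dimensional cells, every $S^{q-1}$-fibration over $B$ comes from a block bundle, since the obstruction groups $H^{i+1}(B;\pi_i(G/\cat))$ vanish.
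\item[(B2)] Fix $\xi$, and consider pairs $(\xi',t)$ in which $t:S(\xi')\to S(\xi)$ is a fiber homotopy equivalence, up to isomorphism and fiber homotopy. Taking the stable difference of $\xi'$ and $\xi$, with the fiber homotopy trivialization given by $t$, is a bijection from these pairs to $[B,G/\cat]$. This element is the normal invariant of the map $D(\xi')\to D(\xi)$ obtained by coning off $t$, so its pullback to $S(\xi)$ is $\mathfrak n(t)$.
\end{enumerate}
We also need that $\widetilde{\pl}_4/O_4$ is $3$-connected \cite{Hae66,RS68}. Thus every PL block bundle of rank $4$ over $\CP^2$ comes from a vector bundle.

\subsection{Smoothing theory}

The map $r\mapsto\Sigma_r$ is an isomorphism $\Z_{28}\to\Theta_7$ \cite{KM63}. Since $\pl/O$ is $6$-connected, two closed oriented smooth $7$-manifolds which are orientation preserving PL-homeomorphic differ by connected sum with some $\Sigma_r$ \cite{HM74}. To construct diffeomorphisms we use the following special case of Kreck's theorem.

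\begin{thm}[{\cite[Theorem 5(a)]{Kre18}}]\label{thm:kreck}
Let $M,M'$ be closed oriented smooth $1$-connected manifolds with the cohomology ring of $\CP^2\times S^3$ and $p(M)=p(M')=p$. Let $W$ be an oriented smooth bordism between them, with a class $x\in H^2(W)$ restricting to a generator at each end, such that $w_2(W)\equiv px$. If
\[
\sign W=0\quad\text{and}\quad\langle(p_1(W)-px^2)^2,[W,\partial W]\rangle=0,
\]
then $M$ and $M'$ are orientation preserving diffeomorphic.
\end{thm}

Here the square is formed using a lift to $H^4(W,\partial W;\Q)$. In Kreck's notation the normal type is $B=B(1,0,w_2)$. This is allowed because $x^2$ generates $H^4(M)$, and the kernel of $H^4(B;\Q)\to H^4(\partial W;\Q)$ is spanned by $p_1-px^2$.

\section{Examples: $S^3$-block bundles over $\CP^n$}\label{sec:examples}

Let $\xi\in\mathcal B_n$. By the Gysin sequence, $S(\xi)$ satisfies \eqref{eq:ring}. We polarize it by $\pi^*x$ and the class $y$ which restricts to the orientation class of the fiber.

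The idea of realizing a structure set by fiber homotopy equivalences is due to Crowley and Escher \cite{CE03}, and was used over $\CP^2$ in \cite{Wang}. With block bundles it works for all $n$.

\begin{prop}\label{prop:structure}
For $\xi\in\mathcal B_n$, the map $\pi^*:[\CP^n,G/\cat]\to[S(\xi),G/\cat]$ is bijective. Consequently $(\xi',t)\mapsto[t]$ is a bijection from the pairs in \textup{(B2)} to $\mathscr S^{\cat}(S(\xi))$.
\end{prop}

\begin{proof}
The obstructions to extending a map $S(\xi)\to G/\cat$ over $D(\xi)$ lie in
\[
H^{i+1}(D(\xi),S(\xi);\pi_i(G/\cat))\cong H^{i-3}(\CP^n;\pi_i(G/\cat))=0,
\]
so $\pi^*$ is surjective. The Euler class vanishes, so $\pi$ is injective on cohomology with any coefficients, and Lemma \ref{lem:detect} shows that $\pi^*$ is injective. The second statement follows from (B2), since $\mathfrak n$ is bijective in odd dimensions.
\end{proof}

\begin{prop}\label{prop:split}
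Suppose that $\xi=\zeta\oplus\R\in\mathcal B_n$. For every $f\in[S(\xi),\CP^n]_x$ there is an automorphism $g$ of the polarized manifold $S(\xi)$ with $\pi g\simeq f$.
\end{prop}

\begin{proof}
Write $S(\xi)=D_+\cup D_-$ as the union of two copies of $D(\zeta)$. Since $D_-\simeq\CP^n$, the set $[D_-,\CP^n]_x$ is a point, and we may assume that $f=\pi$ on $D_-$. Since $\pi|D_+$ is a homotopy equivalence, there is a map $g_+:D_+\to D_+$, equal to the identity on the boundary, with $\pi g_+\simeq f|D_+$ relative to the boundary. It fixes $x$, so it is a homotopy equivalence.

Thus $g=g_+\cup\id$ is a self-equivalence of $S(\xi)$ with $\pi g\simeq f$. It fixes $x$ and has degree one, so it fixes $y$. Its normal invariant vanishes on $D_-$. By Proposition \ref{prop:structure}, restriction $[S(\xi),G/\cat]\to[D_-,G/\cat]$ is bijective. Hence $\mathfrak n(g)=0$, and $g$ is homotopic to a $\cat$-homeomorphism.
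\end{proof}

Now let $n=2$. A rank $4$ vector bundle over $\CP^2$ with zero Euler class has the form $\xi=\zeta\oplus\R$. Such bundles are classified by $p_1(\xi)=cx^2$, where $c$ is any integer congruent to $0$ or $1$ modulo $4$, and $w_2(\xi)\equiv cx$ (\cite{DW59}; see also \cite[\S3]{Wang}). Since $p_1(\CP^2)=3x^2$, we have $S(\xi)=M_{c+3}$. In Wang's notation, $M_{4l+3}=M_{l,0}$ and $M_{4l+4}=M'_{l,0}$.

Reflection in the summand $\R$ is an orientation reversing diffeomorphism of $M_p$. The disk bundle $W_p$ bounded by $M_p$ satisfies
\begin{equation}\label{eq:disk}
w_2(W_p)\equiv px,\qquad p_1(W_p)=px^2,\qquad\sign W_p=0.
\end{equation}

\begin{rmk}\label{rmk:linear}
For $n\geq4$, surgery gives a PL manifold homotopy equivalent to $\CP^n\times S^3$ with the same $p_1$ but a different $p_2$. It is not homeomorphic to a linear $S^3$-bundle over $\CP^n$, because a rank $4$ vector bundle has $p_2=e^2$.
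\end{rmk}

\section{Proof of Theorems \ref{thm:all} and \ref{thm:poincare}}\label{sec:proof}

\subsection{The homotopy type}\label{sec:homotopy}

Let $X$ be a $1$-connected finite complex satisfying \eqref{eq:ring}. It is a Poincar\'e complex of dimension $2n+3$; let $\nu$ be its Spivak fibration, of virtual rank $-2n-3$. We use a minimal cell structure, whose $3$-skeleton is $K=S^2\vee S^3$.

The spectrum $X^{\nu+V}$ has one cell in dimension $-1$, one in dimension $1$, and all others in higher dimensions. The $1$-cell is attached by $\eta$ exactly when $w_2(\nu+V)\neq0$. Hence
\begin{equation}\label{eq:group}
\omega^0(X^{-V})\cong\pi_0(X^{\nu+V})=
\begin{cases}
\Z_2,&\text{if } w_2(\nu+V)=0,\\
0,&\text{otherwise},
\end{cases}
\end{equation}
and the group is generated by $q^*\eta$.

\begin{prop}\label{prop:map}
If $\nu|K$ comes from a vector bundle, then $[X,\CP^n]_x$ is nonempty.
\end{prop}

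\begin{proof}
As $2n+3\leq4n+1$, it suffices to show that $\gamma(V)=0$. By \eqref{eq:group} we may assume that $w_2(\nu+V)=0$. Put $\lambda=\nu+nL$, of virtual rank $-3$. The composite \eqref{eq:dual} factors through the zero section
\[
s:X^{\lambda}\to X^{\lambda+L}=X^{\nu+V},
\]
so it is enough to prove that $s$ vanishes on $\pi_0$.

The spectrum $K^\lambda$ is the $0$-skeleton of $X^\lambda$, so $\pi_0(K^\lambda)\to\pi_0(X^\lambda)$ is onto. Over $S^2$ we have $w_2(\lambda)=w_2(L)\neq0$. Over $S^3$, the fibration $\lambda$ comes from a vector bundle and is therefore trivial. Thus
\[
K^\lambda\simeq(S^{-3}\cup_\eta e^{-1})\vee S^0,\qquad (S^3)^\lambda\simeq S^{-3}\vee S^0.
\]
Multiplication by $\eta$ is injective on $\pi_1^s$, so $\pi_0(S^{-3})\to\pi_0(S^{-3}\cup_\eta e^{-1})$ is onto. It follows that $\pi_0((S^3)^\lambda)\to\pi_0(X^\lambda)$ is onto. But $L|S^3$ has a nowhere zero section, so $s$ is null-homotopic on $(S^3)^\lambda$.
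\end{proof}

\begin{lem}\label{lem:fiber}
Every $f\in[X,\CP^n]_x$ has homotopy fiber $S^3$, and the resulting spherical fibration has zero Euler class.
\end{lem}

\begin{proof}
The homotopy fiber $F$ is $1$-connected, since $f$ is an isomorphism on $\pi_2$. The module $H^*(X)$ is free over $H^*(\CP^n)$ on $1$ and $y$. The Eilenberg--Moore spectral sequence therefore gives
\[
H^*(F)\cong\Z\otimes_{H^*(\CP^n)}H^*(X)\cong H^*(S^3),
\]
so $F\simeq S^3$. The Euler class vanishes because $f^*$ is injective.
\end{proof}

Let $X_0$ be the $5$-skeleton of $\CP^2\times S^3$, and let $\beta_0$ be the attaching map of the top cell. Wang's complexes are
\[
X_{0,l,1}=X_0\cup_{\beta_0+la_3+\rho\eta}e^7,\qquad l\in\Z_{12},
\]
where $\eta$ generates $\pi_6(S^5)$. They satisfy \eqref{eq:ring} with $n=2$, and are analogues of the $5$-dimensional example of Gitler and Stasheff \cite{GS65}.

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
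Clearly (a) implies (b), and (b) implies (c) because $\tp/O$ is $2$-connected. Proposition \ref{prop:map} and Lemma \ref{lem:fiber} show that (c) implies (d). Finally, (d) implies (a) by (B1).

Let $X=X_{0,l,1}$. We have $Sq^2y=0$, since this holds in $X_0$. Hence $Sq^2(xy)=x^2y\neq0$, so $w_2(\nu)=x$ and $w_2(\nu+3L)=0$. The projection $X_0\to\CP^2$ carries the attaching map of the top cell to $\rho\eta$. The corresponding section of $S(V)|X_0$ thus has obstruction $\eta$, and $\gamma(V)=q^*\eta\neq0$ by \eqref{eq:group}. So no map $X\to\CP^2$ is an isomorphism on $H^2$, and (d) fails.
\end{proof}

\subsection{Classification up to homeomorphism and PL-homeomorphism}

\begin{proof}[Proof of Theorem \ref{thm:all}, parts 1 and 2]
Let $M$ be polarized. Condition (c) of Theorem \ref{thm:poincare} holds, so there is $f\in[M,\CP^n]_x$. For any such $f$, Lemma \ref{lem:fiber} and (B1) give $\xi_0\in\mathcal B_n$ and a homotopy equivalence $h:M\to S(\xi_0)$ with $\pi h\simeq f$ and $h^*y=y$. By Proposition \ref{prop:structure}, $h$ is homotopic to a $\cat$-homeomorphism $M\to S(\xi)$ followed by a fiber homotopy equivalence $t:S(\xi)\to S(\xi_0)$. Orienting $\xi$ by $t$, we get $(M,[f])\cong(S(\xi),[\pi])$.

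An isomorphism $(S(\xi'),[\pi])\to(S(\xi),[\pi])$ is homotopic to an orientation preserving fiber homotopy equivalence $t$, and $[t]=[\id]$ in $\mathscr S^{\cat}(S(\xi))$. By Proposition \ref{prop:structure}, the pairs $(\xi',t)$ and $(\xi,\id)$ are equivalent, so $\xi'=\xi$. This proves part 1.

If $\xi$ splits off a line, Proposition \ref{prop:split} says that all pairs $(S(\xi),[f])$ are isomorphic. Hence part 2 follows from part 1.
\end{proof}

\subsection{A manifold with two bundle structures}

We now take $n=8$. In this subsection all spectra and stable classes are localized at $3$, and we use Section \ref{sec:stems} freely. Since $\pi_1^s$, $\pi_5^s$ and $\pi_9^s$ vanish at $3$, a spectrum whose cells lie in dimensions $0,2,\dots,10$ splits according to their dimension modulo $4$.

\begin{lem}\label{lem:bundle}
There is a principal $S^3$-bundle $\xi$ over $\CP^8$, trivial over $\CP^4$, such that the clutching function of $\rho^*\xi$ in $\pi_{16}(S^3)$ has stable class $\pm\alpha_1\beta_1$.
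\end{lem}

\begin{proof}
The complex $\CP^8/\CP^4$ has cells in dimensions $10,12,14,16$. Start with a map $S^{10}\to S^7$ of order $3$. Each obstruction to extending it is killed by composing with a degree $2$ self-map of the $H$-space $S^7$. We obtain a map $h:\CP^8\to\CP^8/\CP^4\to S^7$ which is stably $\pm\alpha_1$ on the bottom cell.

Stably, $\CP^9/\CP^4$ has a summand with cells in dimensions $10,14,18$. As $\mathcal P^1x^5=5x^7$ and $\mathcal P^1x^7=7x^9$ are nonzero modulo $3$, consecutive cells of this summand are attached by $\pm\alpha_1$. The $18$-cell is attached by $\rho$. Hence the stable class of $h\rho$ is $\pm\langle\alpha_1,\alpha_1,\alpha_1\rangle=\pm\beta_1$.

Let $\xi$ be the pullback of $Sp(2)\to S^7$ by $h$. The $3$-primary part of $h\rho$ is a suspension $\Sigma\theta$. So the $3$-primary part of the clutching function of $\rho^*\xi$ is $a_3\theta$, which is stably $\pm\alpha_1\beta_1$.
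\end{proof}

Let $M=S(\xi)$, and let $M'=\pi^{-1}(\CP^7)$, a closed smooth $17$-manifold. Write $M'=M'_0\cup_\phi D^{17}$.

\begin{lem}\label{lem:null}
If $u:M'_0\to S^3$ is zero on $H^3$, then the stable class of $u\phi$ vanishes at $3$.
\end{lem}

\begin{proof}
Lift $u$ to a map $\tilde u$ into the $3$-connected cover of $S^3$, and let $F$ be the suspension spectrum of this cover. Let $T$ be the Thom spectrum of the stable normal bundle of $M'$, with its bottom cell in dimension $0$. By the Puppe sequence and $S$-duality, $\tilde u\phi$ lies in the kernel of
\begin{equation}\label{eq:bottom}
\pi_{16}(F)\to[M'_+,\Sigma F]\cong\pi_{16}(T\wedge F),
\end{equation}
the map induced by the bottom cell of $T$. We show that this map is injective.

The spectrum $T$ maps to the Thom spectrum $T'$ of $-8L-\xi$ over $\CP^7$, normalized in the same way. Since $F$ is $5$-connected and $T'$ has even cells, $\pi_{16}(T'\wedge F)$ depends only on the $10$-skeleton of $T'$. This skeleton retracts onto a spectrum $C=S^0\cup e^4\cup e^8$. As $\xi$ is trivial over $\CP^4$, the Thom class $U$ satisfies
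\[
\mathcal P^1(x^2U)=(2-8)x^4U=0.
\]
So the $8$-cell can be attached to $S^0$, and $C$ is the cofiber of a map $S^3\vee S^7\to S^0$. The kernel of \eqref{eq:bottom} is therefore contained in $\alpha_1\pi_{13}(F)+\alpha_2\pi_9(F)$.

The $3$-connected cover of $S^3$ has reduced homology $\Z_i$ in degree $2i$ and zero in odd degrees. Below dimension $18$, the spectrum $F$ is thus built from the Moore spectra $S^6\cup_3e^7$ and $S^{12}\cup_3e^{13}$. The groups $\pi_9$ and $\pi_{13}$ vanish for both $S^7$ and $S^{12}\cup_3e^{13}$. Hence $\pi_9(F)$ and $\pi_{13}(F)$ are generated by $\alpha_1$ and $\alpha_2$ on the bottom cell. Since $\alpha_1\alpha_2=0$, the kernel is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}, part 3]
A sphere $Z$ generating $H_2(M)$ has $Z\cdot M'=\pm1$, and $w_2(M)\equiv9x$. Apply Lemma \ref{lem:alter} to $\pi$, with $m=0$ and $\theta=\id$. We get $f\in[M,\CP^8]_x$ which equals $\pi$ on $M'_0$ and differs from $\pi$ on $D^{17}$ by $\pm\rho$. By part 1, $(M,[f])\cong(S(\xi'),[\pi])$ for some $\xi'\in\mathcal B_8$.

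Suppose that $\xi'=\xi$. Then there is a map $g:M\to M$ with $\pi g\simeq f$ and $g^*y=y$, and after a homotopy $\pi g=f$. On $M'_0$ we can write $g(z)=z\cdot u(z)$ for a map $u:M'_0\to S^3$. On a fiber contained in $M'_0$ we have $1=\deg g=1+\deg u$, so $u$ is zero on $H^3$.

The inclusion of $D^{17}$ lifts $\pi|D^{17}$, while $g|D^{17}$ lifts $f|D^{17}$. On the boundary these lifts differ by $u\phi$. Hence $u\phi$ is, up to sign, the clutching function of $\rho^*\xi$. As $\alpha_1\beta_1\neq0$, Lemmas \ref{lem:bundle} and \ref{lem:null} give a contradiction. Thus $\xi'\neq\xi$, although $S(\xi')\cong S(\xi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:seven}}\label{sec:seven}

\subsection{Classification up to homotopy equivalence, homeomorphism and PL-homeomorphism}

Part 2 follows from Theorem \ref{thm:all}, since rank $4$ PL block bundles over $\CP^2$ are linear.

For part 1, recall that $p_1$ maps $[\CP^2,G/\pl]$ isomorphically onto $24\Z$ \cite[proof of Lemma 4.11]{Wang}. This group is the kernel of $\ks$ on $[\CP^2,G/\tp]$, and a generator of $\pi_4(G/\tp)$ has $\ks\neq0$ and $p_1=\pm24$. Hence
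\[
(p_1,\ks):[\CP^2,G/\tp]\to24\Z\oplus\Z_2
\]
is an isomorphism. Let $M$ be a topological manifold as in the theorem. By Theorem \ref{thm:all} and Proposition \ref{prop:structure}, the map
\[
\mathscr S^{\tp}(M)\to(p(M)+24\Z)\times\Z_2,\qquad[N\to M]\mapsto(p(N),\ks(N)),
\]
is a bijection. Manifolds with $\ks=0$ admit PL structures. So by part 2, $p(M)\equiv0,3\bmod4$, and $M\simeq M_p$ exactly when $p\equiv p(M)\bmod24$. This is the homotopy classification. The bijection then shows that each admissible pair $(p,\ks)$ is realized by exactly one homeomorphism type.

\subsection{Classification up to diffeomorphism}

Fix $p\equiv0,3\bmod4$. Consider closed oriented smooth $8$-manifolds $N$ with a class $x\in H^2(N)$ such that $w_2(N)\equiv px$. We identify top degree classes with integers. Since $p_1\equiv w_2^2\bmod2$, we can write $p_1(N)-px^2=2z$. Put
\[
\Phi_p(N,x)=\frac{z^2-\sign N}{8}=\frac{(p_1-px^2)^2-4\sign N}{32}.
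\]
The integral combinations used in the next proof are those behind the Kreck--Stolz invariants \cite{KS88}.

\begin{lem}\label{lem:values}
The set of values of $\Phi_p$ is $d(p)\Z$.
\end{lem}

\begin{proof}
The values form a group. Suppose first that $p=4m$, so that $N$ is spin. Put
\[
a=\frac{p_1^2-4\sign N}{896},\qquad b=\frac{2x^4-p_1x^2}{48},\qquad c=\frac{x^4}{2}.
\]
By the signature theorem, $a=\hat A(N)$ and $a+b=\langle e^x\hat A,[N]\rangle$, so $a$ and $b$ are integers. So is $c$, since $x^4\equiv Sq^2(x^3)=w_2x^3=0$ modulo $2$. Substitution gives
\[
\Phi_p=28a+12mb+m(m-1)c.
\]

Suppose next that $p$ is odd, so that $x$ is the class of a spin$^c$ structure. Put
\[
a=\frac{p_1^2-4\sign N}{896}-\frac{p_1x^2}{192}+\frac{x^4}{384},\qquad b=\frac{5x^4-p_1x^2}{24},\qquad c=x^4.
\]
Then $a=\langle e^{x/2}\hat A,[N]\rangle$ and $a+b=\langle e^{3x/2}\hat A,[N]\rangle$ are integers, and
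\[
\Phi_p=28a+\frac{3p-7}{2}\,b+\frac{(p-3)(p-7)}{32}\,c.
\]

In both cases every $(a,b,c)\in\Z^3$ occurs, by the following examples. In a product, $x$ is the sum of the standard generators.
\begin{center}
\begin{tabular}{l|l|c|c}
$N$ & $x$ & parity of $p$ & $(a,b,c)$\\
\hline
almost parallelizable, $\sign=-224$ & $0$ & either & $(1,0,0)$\\
$(S^2)^4$ & sum & even & $(0,1,12)$\\
quadric in $\CP^5$ & hyperplane & even & $(0,0,1)$\\
$\CP^2\times\CP^2$ & sum & odd & $(0,1,6)$\\
$\CP^4$ & hyperplane & odd & $(0,0,1)$
\end{tabular}
\end{center}
For $p=4m$, the group of values is therefore generated by
\[
\gcd(28,12m,m(m-1))=\gcd(7,m)\gcd(4,m(m-1))=d(p).
\]
For $p\equiv3\bmod4$, the coefficient of $b$ is odd. It is divisible by $7$ exactly when $7\mid p$, and then so is the coefficient of $c$. So the generator is $\gcd(7,p)=d(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}, part 3]
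Recall that $M_p$ has an orientation reversing diffeomorphism. By part 2 and smoothing theory, $M$ is orientation preserving diffeomorphic to some $M_p\#\Sigma_r$, and necessarily $p=p(M)$. Reversing the orientation replaces $r$ by $-r$. It remains to prove that $M_p\#\Sigma_r$ is orientation preserving diffeomorphic to $M_p$ if and only if $d(p)\mid r$. Let $Q_r$ be a $3$-connected parallelizable manifold of signature $8r$ with boundary $\Sigma_r$.

Given such a diffeomorphism, use it to form the closed manifold
\[
N=(W_p\natural Q_r)\cup(-W_p).
\]
With a suitable choice of signs, the generators of $H^2$ of the two halves glue to a class $x\in H^2(N)$. Since $H^1(M_p;\Z_2)=0$, the Mayer--Vietoris sequence and \eqref{eq:disk} give $w_2(N)\equiv px$. The class $p_1(N)-px^2$ vanishes on both halves, so its square is zero. Also $\sign N=8r$. Thus $\Phi_p(N,x)=-r$, and $d(p)\mid r$ by Lemma \ref{lem:values}.

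Conversely, let $d(p)\mid r$, and choose a connected $(N,x)$ with $\Phi_p(N,x)=r$. Connected sum with $\pm\mathbb HP^2$ changes both $z^2$ and the signature by $\pm1$. So we may assume that $z^2=0$ and $\sign N=-8r$. Then
\[
W=\bigl((M_p\times[0,1])\natural Q_r\bigr)\#N
\]
is a bordism from $M_p$ to $M_p\#\Sigma_r$ of signature zero. The classes $x$ on $M_p$ and $N$ give a class on $W$ with $w_2(W)\equiv px$. The class $p_1(W)-px^2$ is supported in the summand $N$, so its square is zero. Theorem \ref{thm:kreck} provides the diffeomorphism.
\end{proof}

\section{Spheres of other dimensions}\label{sec:sharp}

This section proves Theorem \ref{thm:sharp}. Now $y$ denotes the generator of degree $k$.

\begin{proof}[Proof for even $k$]
Suppose that an $S^k$-block bundle over $\CP^n$ has a total space with the cohomology ring of $\CP^n\times S^k$. We claim that the image of $\pi^*$ lies in the subring generated by $x$. This is clear for $k\geq4$. For $k=2$, the map $\pi^*$ is injective, so the image $v=ax+by$ of the generator satisfies $v^n\neq0$ and $v^{n+1}=0$. As $n\geq2$, the first condition gives $a\neq0$. The second reads $(n+1)a^nb\,x^ny=0$, so $b=0$. It follows that the rational Pontryagin classes of the total space are polynomials in $x$.

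Let $c=y$ if $4\mid k$, and $c=xy$ otherwise. Its degree $4i$ is less than $2n+k$. Choose an element of $[\CP^n\times S^k,G/\pl]$ whose underlying bundle has $p_j=0$ for $0<j<i$ and has $p_i$ equal to a nonzero multiple of $c$. After changing it on the top cell, we may assume that its surgery obstruction vanishes. It is then the normal invariant of a homotopy equivalence from a PL manifold whose $p_i$ is not a polynomial in $x$. Since rational Pontryagin classes are topological invariants, this manifold is the required example.
\end{proof}

For odd $k\geq5$ we use a twisted double. Write $k=m+2+2j$ with $m\equiv3\bmod4$ and $j\in\{0,1\}$. Over $\CP^n$, put
\[
\zeta=jL^{\otimes2}\oplus\R^{m+2},\qquad E=S(\zeta).
\]
The bundle $\zeta$ has rank $k$. The manifold $E$ is $1$-connected, has only even-dimensional cells, and satisfies $w_2(E)\equiv(n+1)x$.

\begin{lem}\label{lem:twist}
There is a PL-homeomorphism $h:E\to E$ which is the identity on cohomology and satisfies $\pi h\not\simeq\pi$.
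\end{lem}

\begin{proof}
\emph{Step 1: a second map to $\CP^n$.} Let $E'=\CP^n\times S^{m+1}\subset E$ be the sphere bundle of the trivial summand. Let $Z$ be a point if $j=0$, and a sphere generating $H_2(E)$ if $j=1$. In the second case $E'$ is dual to $c_1(L^{\otimes2})=2x$, so in both cases $Z\cdot E'=\pm(1+j)$. Choose a stably nontrivial $\alpha\in\pi_{m+3}(S^3)$ of order $3$. Lemma \ref{lem:alter} gives $f\in[E,\CP^n]_x$ with
\[
\delta(\pi,f)|E'=\pm(1+j)q^*\alpha.
\]
The stable normal bundle of $E'$ is $-V$, so the Pontryagin--Thom map splits off the top cell of $(E')^{-V}$, and $q^*$ is split injective. Hence $\delta(\pi,f)$ is nonzero in $A=\omega^{-1}(E^{-V})\otimes\Z_{(3)}$.

\emph{Step 2: a self-equivalence.} The bundle $\zeta$ extends over $\CP^\infty$. Let $E_\infty$ be the sphere bundle of this extension, so that $E$ is the homotopy pullback of $\CP^n\to\CP^\infty\leftarrow E_\infty$. The map $f$ and the inclusion $\iota:E\to E_\infty$ become homotopic in $\CP^\infty$. They therefore define a map $g:E\to E$ with $\pi g\simeq f$ and $\iota g\simeq\iota$. As $\zeta$ has zero Euler class over $\CP^\infty$, the map $\iota^*$ is surjective. Thus $g$ is the identity on cohomology, with any coefficients, and is a homotopy equivalence.

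\emph{Step 3: a homeomorphism.} By Lemma \ref{lem:detect}, $g$ acts trivially on $[E,G/\pl]$, so $\mathfrak n(g^t)=t\,\mathfrak n(g)$ for all $t\geq1$. Since $g$ preserves the rational Pontryagin classes, $\mathfrak n(g)$ has finite order. By the same lemma this order $t$ is a power of $2$. Hence $g^t$ is homotopic to a PL-homeomorphism $h$, and
\[
\delta(\pi,\pi h)=\sum_{i=0}^{t-1}\delta(\pi g^i,\pi g^{i+1})=\Bigl(\sum_{i=0}^{t-1}(g^*)^i\Bigr)\delta(\pi,f).
\]
The map $g$ induces the identity on the Atiyah--Hirzebruch spectral sequence for $\omega^*(E^{-V})$, so $g^*-1$ is nilpotent on $A$. The operator in parentheses is therefore $t$ plus a nilpotent operator, and is invertible on $A$. Thus $\delta(\pi,\pi h)\neq0$.
\end{proof}

\begin{proof}[Proof for odd $k$]
Let $M=D_+\cup_hD_-$ be obtained by gluing two copies of $D(\zeta)$ with the map $h$ of Lemma \ref{lem:twist}. It is a closed $1$-connected PL manifold. As $h^*x=x$, the class $x$ extends over $M$, and we have a short exact sequence
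\[
0\to H^*(D_+,E)\to H^*(M)\to H^*(D_-)\to0.
\]
The right-hand term is $\Z[x]/(x^{n+1})$. The left-hand term is free over this ring on the Thom class $y$, and lies in odd degrees. Hence $H^*(M)=\Z[x,y]/(x^{n+1},y^2)$.

If $M$ were homotopy equivalent to the total space of an $S^k$-fibration over $\CP^n$, then $[M,\CP^n]_x$ would be nonempty. Any element of it restricts to the bundle projection on each of $D_\pm\simeq\CP^n$, up to homotopy. Comparing the two restrictions on $E$ would give $\pi h\simeq\pi$, contrary to Lemma \ref{lem:twist}.
\end{proof}

\end{document}
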